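\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{\operatorname{id}}

\title[Typical solutions of the Yang--Baxter equation]{Typical structure of finite solutions of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic number and the typical structure of finite non-degenerate set-theoretic solutions of the Yang--Baxter equation, and likewise of involutive solutions, racks and quandles. In particular, almost all involutive solutions are multipermutation, of level exactly three.
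\end{abstract}
\maketitle

\section{Introduction}

Drinfeld~\cite{Dri92} proposed studying those solutions of the Yang--Baxter equation which permute a basis. They have since been linked to groups, radical rings and invariants of knots (see e.g. the survey~\cite{Ven24}). A \emph{solution} on a finite set $X$ is a bijection $r:X^2\to X^2$, written $r(x,y)=(\lambda_x(y),\rho_y(x))$, such that all the maps $\lambda_x$ and $\rho_y$ are permutations of $X$ and
$$r_1r_2r_1=r_2r_1r_2,$$
where $r_1=r\times\id$ and $r_2=\id\times r$.\footnote{The full name is \emph{bijective non-degenerate set-theoretic solution}. Knot theorists say \emph{birack}.} A solution is \emph{involutive} if $r^2=\id$, and \emph{square-free} if $r(x,x)=(x,x)$ for all $x$. It is a \emph{rack} if $\rho_y=\id$ for all $y$, and a square-free rack is a \emph{quandle}.

Identifying $x$ with $y$ whenever $\lambda_x=\lambda_y$ and $\rho_x=\rho_y$ gives a new solution, the \emph{retract}~\cite{ESS99,LV19}. A solution is \emph{multipermutation} if repeated retraction reduces it to a point, and the number of steps needed is its \emph{level}. Gateva-Ivanova~\cite{GI04} conjectured that every square-free involutive solution is multipermutation, and Vendramin~\cite{Ven16} found a counterexample.

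Computations nevertheless suggest that solutions which are not multipermutation are rare. Etingof, Schedler and Soloviev~\cite{ESS99} enumerated involutive solutions on up to eight points. Akg\"un, Mereb and Vendramin~\cite{AMV22} reached ten points, where there are $4{,}895{,}272$ isomorphism classes, and also treated non-involutive solutions. Two problems arising from this work have been put forward by Vendramin (see~\cite{Ven19,Ven24}): to estimate the number of solutions on $n$ points as $n\to\infty$, and to prove that almost all involutive solutions are multipermutation. We settle both.

\subsection*{Ashford--Riordan theorem}

The strongest earlier result that we know of concerns racks. Blackburn~\cite{Bla13} constructed $2^{n^2/4-O(n\log n)}$ non-isomorphic quandles on $n$ points, and showed that there are at most $2^{O(n^2)}$ racks. (All our logarithms are binary.) His quandles are obtained by splitting $X$ into pairs and deciding, independently for every two pairs $P$ and $P'$, whether the points of $P$ swap the points of $P'$. The constant $1/4$ turned out to be correct.

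\begin{thm}[Ashford and Riordan~\cite{AR17}]\label{t:AR}
There are $2^{n^2/4+o(n^2)}$ isomorphism classes of racks on $n$ points.
\end{thm}

The error term is too large to reveal the structure of a typical rack, although the tables of Vojt\v{e}chovsk\'y and Yang~\cite{VY19} point to racks whose permutations commute. Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio~\cite{JPZ20} constructed all involutive solutions of level two, and these supply $2^{n^2/4-o(n^2)}$ isomorphism classes. We are not aware of a matching upper bound, nor of a determination of the leading exponent for general solutions. For groups, the corresponding questions were answered only recently, by Su and Xia~\cite{SX26} and by Li and Qiao~\cite{LQ26}.

\subsection*{Our results}

We use coordinates due to Rump~\cite{Rum05,Rum19}. Define $\alpha_x,\beta_y:X\to X$ by
\begin{equation}\label{e:r}
r(x,\alpha_xy)=(y,\beta_yx).
\end{equation}
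Thus $\alpha_x=\lambda_x^{-1}$, and $\beta_y$ is a permutation because $r$ is injective. We call $\alpha_x$ and $\beta_x$ the \emph{rows} of $x$. A solution is involutive exactly when $\alpha=\beta$, a rack exactly when $\beta_x=\id$ for all $x$, and square-free exactly when $\alpha_xx=\beta_xx=x$ for all $x$. The \emph{permutation group} of a solution is the group generated by all rows, and its orbits are the \emph{orbits} of the solution.

Let $\mc S$, $\mc I$ and $\mc R$ be the families of all solutions, involutive solutions and racks. Let $\mc S_0$, $\mc I_0$ and $\mc R_0$ consist of their square-free members. Throughout, $\cP$ is one of these six families, and $\cP^n$ is the set of its members on $[n]=\{1,\dots,n\}$. Put $\nu=2$ if $\cP\in\{\mc S,\mc S_0\}$ and $\nu=1$ otherwise, and put $q=2^\nu$. Put $\sigma=1$ for the three square-free families and $\sigma=0$ for the others.

\begin{definition}
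A \emph{twin pair} is an orbit $\{x,y\}$ of size two with $\alpha_x=\alpha_y$ and $\beta_x=\beta_y$. The \emph{defect} of a solution is the number of points lying in no twin pair. A \emph{flip} of an involutive solution is an orbit $F$ of size two which is not a twin pair, and whose points are swapped by $\alpha_z$ if and only if $z\in F$.

A member of $\cP$ is \emph{standard} if each of its orbits is a singleton, a twin pair or, only when $\cP=\mc I$, a flip.
\end{definition}

\begin{thm}\label{t:main}
The proportion of members of $\cP^n$ which are not standard is
$$(3/4)^{\nu n/2+o(n)}.$$
The same holds for the proportion of isomorphism classes.
\end{thm}

Informally, a typical solution has no exceptional points at all. Its orbits have at most two points, and the only freedom lies in a matrix that says which rows swap which twin pairs. Counting such matrices gives the following formula. Let $w_k$ be the number of matchings (not necessarily perfect) on $k$ points if $\cP=\mc I$, and let $w_k=1$ otherwise. For non-negative integers $b,k$ with $2b+k=n$, put
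$$a_k=\frac{w_k\,q^{b(n-b-\sigma)}}{b!\,k!}.$$

\begin{thm}\label{t:count}
The number of isomorphism classes in $\cP^n$ is
$$\bigl(1+O(2^{-n/5})\bigr)\sum_{2b+k=n}a_k\;=\;\frac{q^{n^2/4-\sigma n/2}}{\lfloor n/2\rfloor!}\,2^{O(\log^2n)},$$
and $|\cP^n|=\bigl(1+O(2^{-n/5})\bigr)\,n!\sum_{2b+k=n}2^{-b}a_k$.
\end{thm}

In particular, there are $2^{n^2/2+O(n\log n)}$ solutions on $n$ points, of which $2^{n^2/4+O(n\log n)}$ are involutive. In our last result, \emph{almost every} means all but a proportion tending to zero, both of $\cP^n$ and of its isomorphism classes.

\begin{thm}\label{t:level}
Almost every member of $\cP$ has defect $(1+o(1))\log_qn$ and is multipermutation. Its level is exactly three if $\cP=\mc I$, and exactly two for the other five families.
\end{thm}

Some consequences deserve mention.
\begin{itemize}
\item The involutive solutions of level two give the right leading exponent, but form a vanishing proportion of all involutive solutions.
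\item Gateva-Ivanova's conjecture holds for all but an exponentially small proportion of square-free involutive solutions. These solutions are asymptotically as numerous as quandles.
\item Theorem~\ref{t:AR} is sharpened to an asymptotic formula, and the permutation group of almost every rack or quandle is an elementary abelian $2$-group.
\end{itemize}

The plan of the proof is taken from the work of Grosser, Hatami, Nelson and Norin~\cite{GHNN21} on hereditary properties of binary matroids. They cover a property by few classes, bound the entropy of each class by an extremal theorem, and apply stability to the classes of nearly maximal entropy. They then obtain exact structure by packing disjoint local constraints, each of which costs a fixed amount of entropy. Their classes come from higher order Fourier analysis. Ours come from recording a few rows and passing to the orbits of the group they generate, an idea that Ashford and Riordan~\cite{AR17} used for racks. In a rack, conjugating one row by another gives a row. This fails for general solutions, and we need both a different covering argument and a different extremal inequality.

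Section~\ref{s:tools} supplies these two ingredients. Section~\ref{s:twin} gives a criterion for recognizing twin pairs and analyses the points outside them. The counting is carried out in Section~\ref{s:entropy}. We assume throughout that $n$ is sufficiently large, and all implied constants are absolute.

\section{Tools}\label{s:tools}

Given families $(\alpha_x)_{x\in X}$ and $(\beta_x)_{x\in X}$ of permutations of $X$, a \emph{square} is a quadruple $(x,y,x',y')$ with $x'=\beta_yx$ and $y'=\alpha_xy$. The following form of the Yang--Baxter equation is Rump's~\cite{Rum05,Rum19}.

\begin{lem}\label{l:rump}
The bijection $r$ defined by \eqref{e:r} satisfies $r_1r_2r_1=r_2r_1r_2$ if and only if every square satisfies
\begin{equation}\label{e:Y}
\alpha_{y'}\alpha_x=\alpha_{x'}\alpha_y,\qquad
\beta_{y'}\alpha_x=\alpha_{x'}\beta_y,\qquad
\beta_{y'}\beta_x=\beta_{x'}\beta_y.
\end{equation}
\end{lem}

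\begin{proof}
Every triple has the form $(x,\alpha_xy,\alpha_{\alpha_xy}\alpha_xz)$. Its images under $r_2r_1r_2$ and $r_1r_2r_1$ are
$$(z,\,p,\,\beta_p\beta_zx)\qquad\text{and}\qquad(s,\,\beta_sy,\,\beta_{\alpha_ys}\beta_yx),$$
where $\alpha_{\beta_zx}p=\beta_{\alpha_xz}\alpha_xy$ and $\alpha_{\beta_yx}\alpha_ys=\alpha_{\alpha_xy}\alpha_xz$. Equating the coordinates in turn gives the three identities, for the squares starting with $(x,y)$, $(x,z)$ and $(y,z)$ respectively.
\end{proof}

If $X$ is finite, $r$ is a bijection satisfying $r_1r_2r_1=r_2r_1r_2$, and every $\lambda_x$ is a permutation, then every $\rho_y$ is a permutation~\cite{CCS22}. We therefore identify solutions with pairs $(\alpha,\beta)$ satisfying \eqref{e:Y}. The letter $\pi$ will stand for either $\alpha$ or $\beta$. Applying \eqref{e:Y} to the squares starting with $(t,y)$ and $(y,t)$, we get
\begin{equation}\label{e:T}
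\pi_{\alpha_ty}\,\alpha_t=\alpha_{\beta_yt}\,\pi_y,\qquad
\pi_{\beta_ty}\,\beta_t=\beta_{\alpha_yt}\,\pi_y.
\end{equation}

Our extremal inequality concerns centralizers. Let $\ell(d,e)$ be the maximum of $|C_G(U)|$ over all transitive groups $G\le\Sym(e)$ and all subgroups $U\le G$ of index dividing $d$. Put $\theta(1)=-1$, $\theta(2)=0$, and $\theta(d)=1$ for $d\ge3$.

\begin{lem}\label{l:central}
The quantity
$$F(d,e)=\frac{\log\bigl(\ell(d,e)\ell(e,d)\bigr)+\theta(d)\theta(e)/2}{de}$$
is at most $1/2$ for all $d,e\ge1$, and at most $0.49$ if $\max\{d,e\}\ge3$.
\end{lem}

\begin{proof}
Let $G$ and $U$ be as in the definition of $\ell(d,e)$. The group $U\cap C_G(U)$ is abelian and has index at most $d$ in $C_G(U)$. The order of an abelian subgroup of $\Sym(e)$ is at most the product of its orbit sizes, which is at most $3^{e/3}\le2^{0.53e}$. Hence
\begin{equation}\label{e:ell}
\ell(d,e)\le\min\{e!,\ d\,2^{0.53e}\}.
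\end{equation}
If $U$ is transitive, which is the case when $\gcd(d,e)=1$, then $C_G(U)$ is semiregular and has order at most $e$. In particular $\ell(1,e)\le e$.

We claim that $\ell(d,e)\le e$ for $d,e\le4$, with the exception that $\ell(4,4)\le8$. We may assume that $U$ is intransitive and $|G|\ge2e$. Then $(d,e)$ is $(3,3)$, $(4,4)$ or $(2,4)$, and $|U|\ge2e/d$. The first two cases follow because a non-identity element has centralizer of order at most $3$ in $\Sym(3)$ and at most $8$ in $\Sym(4)$. In the last case $U$ is intransitive of order at least $4$. So it contains a non-identity element other than a double transposition, and the centralizer of this element has order at most $4$.

By symmetry let $d\le e$. The claim gives $F\le1/2$ for $e\le2$. For $d=1$ and $e\ge3$ we have $F\le(\log e-1/2)/e<0.38$. For $(d,e)=(2,3),(2,4),(3,3),(3,4),(4,4)$, the product $\ell(d,e)\ell(e,d)$ is at most $6,8,9,12,64$ respectively, so $F<0.44$. Finally, let $e\ge5$. According as $d=2$, $d=3$ or $d\ge4$, inequality \eqref{e:ell} bounds $F$ by
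$$\frac{2+0.53e}{2e},\qquad\frac{\log18+0.53e+0.5}{3e},\qquad\frac{\log(de)+0.53(d+e)+0.5}{de}.$$
These expressions decrease as $d$ and $e$ grow, and are below $0.49$ at $(2,5)$, $(3,5)$ and $(4,5)$ respectively.
\end{proof}

To count isomorphism classes we use the familiar fact that random matrices have no symmetries. Let $A\le\F_2^2$ be the whole space for $\mc S$ and $\mc S_0$, the span of $(1,1)$ for $\mc I$ and $\mc I_0$, and the span of $(1,0)$ for $\mc R$ and $\mc R_0$. Thus $|A|=q$. Let $\mc A_{b,k}$ be the set of $(b+k)\times b$ matrices over $A$, where the entries in positions $(i,i)$ are required to vanish if $\sigma=1$. The group $\Sym(b)\times\Sym(k)$ acts on $\mc A_{b,k}$. The first factor permutes the columns and the first $b$ rows simultaneously, and the second permutes the remaining rows.

\begin{lem}\label{l:orbits}
Let $b\ge n/3$ and $b+k\le n$, and let $\Sym(b)\times\Sym(k)$ act on a finite set $W$. Then the number of orbits on $W\times\mc A_{b,k}$ is
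$$\bigl(1+O(n^2q^{-b})\bigr)\frac{|W|\,q^{b(b+k-\sigma)}}{b!\,k!}.$$
\end{lem}

\begin{proof}
At most $n^s$ group elements move exactly $s$ rows. Each of them moves at least $s(b-1)$ off-diagonal positions, and so fixes a proportion at most $q^{-s(b-1)/2}$ of the matrices. Sum over $s\ge2$ and apply Burnside's lemma.
\end{proof}

We come to the covering lemma, which plays the part of \cite[Lemma 2.8]{GHNN21}. It divides the solutions into few classes, so that the difference between two members of a class is equivariant under a fixed group. For an orbit $C$ of a permutation group $H$, we write $H^C$ for the group induced on $C$. From now on let
$$T=n^{2-1/15}.$$

\begin{lem}\label{l:cover}
The solutions on $X=[n]$ can be partitioned into at most $2^T$ classes with the following property. For each class there is a group $H$, contained in the permutation group of every member, such that for any two members $(\alpha,\beta)$ and $(\tilde\alpha,\tilde\beta)$ and either $\pi\in\{\alpha,\beta\}$, the permutations $\delta_y=\pi_y^{-1}\tilde\pi_y$ satisfy:
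\begin{enumerate}[(i)]
\item $\delta_{hy}=h\delta_yh^{-1}$ for all $h\in H$;
\item $\delta_y$ preserves every $H$-orbit $C$, and $\delta_y|_C\in H^C$;
\item if $\delta_y|_C\ne\id$, then $\alpha_y$ and $\beta_y$ preserve $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $K=\lceil n^{1/14}\rceil$. We assign to each solution a record of $O(n^2\log n/K)=o(T)$ bits, and put two solutions in the same class if their records agree. Call a point $y$ \emph{tame} if there is a set $N(y)$ of at most $K$ points such that $\alpha_ty,\beta_ty\in N(y)$ for all but at most $n/K^9$ points $t$. Call $y$ \emph{wild} otherwise.

\smallskip
\emph{Recording the rows of wild points.}
Form $Q\subseteq X$ by including each point independently with probability $1/K$. Say that $t$ is \emph{available at $y$} if $\{t,\alpha_yt,\beta_yt\}\subseteq Q$.

Fix a wild point $y$ and a set $N$ with $|N|\le K$. More than $n/K^9$ points $t$ satisfy $\{\alpha_ty,\beta_ty\}\not\subseteq N$. As $\alpha_y$ and $\beta_y$ are permutations, a point lies in $\{t,\alpha_yt,\beta_yt\}$ for at most three values of $t$. So we can select at least $n/(9K^9)$ of these points $t$ for which the sets $\{t,\alpha_yt,\beta_yt\}$ are pairwise disjoint. The probability that none of them is available at $y$ is at most $\exp(-n/(9K^{12}))\le\exp(-K^2/10)$. There are at most $(n+1)^{K+1}$ choices of $y$ and $N$. Hence we can fix $Q$ with $|Q|\le2n/K$ such that, for every such choice, some $t$ available at $y$ has $\{\alpha_ty,\beta_ty\}\not\subseteq N$.

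Consider the graph on $X$ which joins each $y$ to $\alpha_ty$ and $\beta_ty$ for all $t$ available at $y$. Every wild point lies in a component with more than $K$ points. We record:
\begin{itemize}
\item the set of wild points, the set $Q$, and the rows of the points of $Q$;
\item the values $\alpha_yt$ and $\beta_yt$ for all $t\in Q$ and $y\in X$;
\item one point from each component with more than $K$ points, and its rows.
\end{itemize}
These data determine the graph. By \eqref{e:T}, they also allow us to compute the rows at either end of an edge from the rows at the other end. So they determine the rows of all wild points.

\smallskip
\emph{Choosing the group.}
For a set $R$ of tame points, let $H_R$ be generated by their rows. Call $(y,z)\in X^2$ \emph{$R$-bad} if $y$ is tame, the $H_R$-orbit $C$ of $z$ has at most $K$ points, and at least one row of $y$ does not restrict to an element of $H_R^C$. (This includes the case that it does not preserve $C$.) We claim that some $R$ with $|R|\le K^4$ has at most $n^2/K$ bad pairs.

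We may assume that tame points exist. Choose $t_1,\dots,t_{K^4}$ among them independently and uniformly, and let $R_i=\{t_1,\dots,t_i\}$. Fix $z$. If $(t_{i+1},z)$ is $R_i$-bad, then adding $t_{i+1}$ either enlarges the orbit of $z$, or keeps the orbit and at least doubles the order of the group induced on it. While the orbit has at most $K$ points, this happens at most $K(1+\log K!)\le K^3$ times. So for some $0\le i<K^4$, the expected number of $z$ for which $(t_{i+1},z)$ is $R_i$-bad is at most $n/K$. Since $t_{i+1}$ is independent of $R_i$, the claim follows.

Fix such an $R$ and put $H=H_R$. Call $y$ \emph{irregular} if $\{\alpha_yt,\beta_yt\}\not\subseteq N(t)$ for some $t\in R$. There are at most $n/K^5$ irregular points. We add to the record:
\begin{itemize}
\item the set $R$, the sets $N(t)$ for $t\in R$, and the rows of all points in these sets;
\item the values $\alpha_yt$ and $\beta_yt$ for all $t\in R$ and $y\in X$;
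\item the rows of $y$, $\alpha_ty$ and $\beta_ty$ for all irregular $y$ and all $t\in R$;
\item the set of bad pairs, one pair from each $H$-orbit on $X^2$ of size greater than $K$, and the values $\alpha_yz$ and $\beta_yz$ for all these pairs $(y,z)$.
\end{itemize}
Altogether we have recorded $O(n^2/K)$ points of $X$, as promised.

\smallskip
\emph{Comparing two solutions.}
Two solutions with the same record have the same generators of $H$ and the same irregular points. Let $h$ be a row of a point of $R$. If $y$ is irregular, then $\delta_y=\delta_{hy}=\id$. Otherwise \eqref{e:T} gives $\pi_{hy}=g\pi_yh^{-1}$ and $\tilde\pi_{hy}=g\tilde\pi_yh^{-1}$ with the same recorded permutation $g$. In both cases $\delta_{hy}=h\delta_yh^{-1}$, and (i) follows.

By (i), the set of pairs $(y,z)$ with $\delta_yz=z$ is $H$-invariant, so it contains every $H$-orbit on $X^2$ of size greater than $K$. Hence $\delta_y|_C=\id$ whenever $|C|>K$. The same is true if $y$ is wild, or if the pairs $(y,z)$ with $z\in C$ are bad. In the remaining case the rows of $y$ in both solutions preserve $C$ and restrict to elements of $H^C$. This proves (ii) and (iii).
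\end{proof}

\section{Twin pairs and kernels}\label{s:twin}

In \cite[Lemma 3.2]{GHNN21}, many disjoint sets of coordinates, each with one forbidden assignment, force a large loss of entropy. We use this in the form of a density increment.

\begin{lem}\label{l:freeze}
Let $I$ be a finite set, and let $\mc M\subseteq A^I$ satisfy $|\mc M|\ge2^{-L}q^{|I|}$. Then there are a set $Z\subseteq I$ with $|Z|=O(L)$ and a non-empty set $\mc M'\subseteq\mc M$ such that all members of $\mc M'$ agree on $Z$, and every assignment of values to at most six coordinates outside $Z$ is realized in $\mc M'$.
\end{lem}

\begin{proof}
Start with $Z=\emptyset$ and $\mc M'=\mc M$. Suppose that some assignment to a set $S\subseteq I\setminus Z$ with $|S|\le6$ is not realized. Add $S$ to $Z$, and keep only the members of $\mc M'$ with the most frequent restriction to $S$. This multiplies $|\mc M'|/q^{|I\setminus Z|}$ by at least $q^{|S|}/(q^{|S|}-1)\ge1+4^{-6}$. That ratio starts at $2^{-L}$ or more and never exceeds $1$, so the process stops after $O(L)$ steps.
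\end{proof}

The next lemma shows that a solution which can be modified in many places has many twin pairs. Let $(\alpha,\beta)$ be a solution on $n$ points, let $C_i$ $(i\in V)$ be disjoint two-element sets of points, and let $\tau_i$ be the transposition of $C_i$. For distinct $i,j\in V$, a \emph{switch at $(i,j)$} replaces $\alpha_y$ by $\alpha_y\tau_j$ for both $y\in C_i$, and either does the same to $\beta$ or leaves $\beta$ unchanged. We say that $(i,j)$ is \emph{free} if the rows of the points of $C_i$ preserve $C_j$ and some switch at $(i,j)$ produces a solution.

\begin{lem}\label{l:switch}
Suppose that for every $i\in V$ there are at least three indices $j$ with $(i,j)$ free, and more than $n/4+1$ indices $l$ with $(l,i)$ free. Then every $C_i$ is preserved by all rows, and its two points have the same rows.
\end{lem}

\begin{proof}
We first prove a parity rule: \emph{every square $(x,y,x',y')$ has an even number of entries in each $C_i$.} Choose a free $(i,j)$ with $x,y\notin C_j$. After switching at $(i,j)$ the quadruple is still a square, so $\alpha_{y'}\alpha_x=\alpha_{x'}\alpha_y$ holds both before and after. Since $\tau_j$ commutes with the rows of the points of $C_i$, a side of this identity changes if and only if exactly one of its two subscripts lies in $C_i$. Either both sides change or neither does, which gives the rule.

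Fix $i$, write $\tau=\tau_i$, and let $u\notin C_i$. Let $U$ be the union of the sets $C_l$ such that $(l,i)$ is free and $u\notin C_l$. As $|U|>n/2$, there is a square $(x,u,x',u')$ with $x\in U$ and $x'=\beta_ux\in U$. Say $x\in C_l$ and $x'\in C_{l'}$. If $l\ne l'$, then parity puts $u'$ in both $C_l$ and $C_{l'}$, which is impossible. So $l=l'$, and by parity $u'\notin C_l$. Switching at $(l,i)$ therefore changes neither this square nor the rows of $u$ and $u'$. By \eqref{e:T},
$$\pi_{u'}\alpha_x=\alpha_{x'}\pi_u\qquad\text{and}\qquad\pi_{u'}\alpha_x\tau=\alpha_{x'}\tau\pi_u.$$
Hence $\pi_u$ commutes with $\tau$, that is, it preserves $C_i$.

Now let $y\in C_i$. For every $u\notin C_i$, parity applied to the squares $(u,y,\beta_yu,\alpha_uy)$ and $(y,u,\beta_uy,\alpha_yu)$ shows that $\beta_yu,\alpha_yu\notin C_i$. So the rows of $y$ preserve $C_i$ too, and $\tau$ commutes with all rows.

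Finally, take a free $(l,i)$ and a square $(x,y,x',y')$ with $x\in C_l$ and $y\in C_i$. Then $y'\in C_i$, and by parity $x'\in C_l$. Switching at $(l,i)$ turns the square into $(x,y,x',\tau y')$. Therefore
$$\pi_{y'}\alpha_x=\alpha_{x'}\pi_y\qquad\text{and}\qquad\pi_{\tau y'}\alpha_x\tau=\alpha_{x'}\tau\pi_y,$$
which gives $\pi_{\tau y'}=\pi_{y'}$.
\end{proof}

We turn to the points outside the twin pairs. Consider a member of $\cP$ with twin pairs $P_1,\dots,P_b$. The set $D$ of the remaining $k$ points is a union of orbits, so the solution restricts to $D$. Let $G\le\Sym(D)$ be generated by the restrictions to $D$ of the rows of the points of $P_1\cup\dots\cup P_b$. The \emph{kernel} of the solution consists of its restriction to $D$ together with the group $G$.

If $x$ and $y$ lie in twin pairs, then in \eqref{e:Y} the rows of $x'$ and $y'$ equal those of $x$ and $y$. Hence $G$ is abelian. Likewise, \eqref{e:T} with $t$ in a twin pair shows that $\pi_{gy}\,g=g\,\pi_y$ on $D$ for all $g\in G$ and $y\in D$. In other words, $G$ acts by automorphisms of the solution on $D$.

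For each $j$ define $f_j=(\phi,\psi):X\to A$, where $\phi(x)=1$ if and only if $\alpha_x$ swaps the points of $P_j$, and $\psi(x)=1$ if and only if $\beta_x$ does. Restricting \eqref{e:Y} to $P_j$, we see that every square satisfies
\begin{equation}\label{e:cocycle}
\phi(x)+\phi(x')=\phi(y)+\phi(y')=\psi(y)+\psi(y')=\psi(x)+\psi(x').
\end{equation}
The function $f_j$ is constant on each twin pair. Taking $x$ or $y$ in a twin pair, we deduce that $f_j|_D$ is $G$-invariant. Thus $f_j|_D$ belongs to the vector space $\Lambda$ of all $G$-invariant functions $D\to A$ which satisfy \eqref{e:cocycle} for the squares in $D$. Define the \emph{cost} of the kernel by
$$\Delta=\nu k-\nu\log|G|-\log|\Lambda|.$$

Given the twin pairs and the kernel, the solution is determined by the following data:
\begin{enumerate}[(D1)]
\item the matrix in $\mc A_{b,0}$ whose $(i,j)$ entry is the value of $f_j$ on $P_i$;
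\item for each $j$, the function $f_j|_D$ and the restrictions to $D$ of the rows of a point of $P_j$.
\end{enumerate}
The number of possibilities for (D2) is at most
\begin{equation}\label{e:D2}
\bigl(|\Lambda|\,|G|^\nu\bigr)^b=q^{kb}\,2^{-\Delta b}.
\end{equation}
The following lemma shows that there are too few kernels to make up for a positive cost.

\begin{lem}\label{l:kernel}
Kernels of members of $\cP$ have the following properties.
\begin{enumerate}[(a)]
\item Either $\Delta=0$ or $\Delta\ge\nu\log(4/3)$.
\item For every integer $s\ge1$, at most $(k+1)^{O(sk)}$ kernels on a given $k$-element set have $\Delta\le s$.
\item If $\Delta=0$, then the solution is standard.
\end{enumerate}
\end{lem}

\begin{proof}
Let $O_1,\dots,O_m$ be the $G$-orbits, of sizes $d_1,\dots,d_m$. As $G$ is abelian, $\hat G=\prod_iG^{O_i}$ has order $\prod_id_i$. So $\Delta=\nu(\Delta_1+\Delta_2)+\Delta_3$, where
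$$\Delta_1=\sum_i(d_i-1-\log d_i),\qquad\Delta_2=\log|\hat G:G|,\qquad\Delta_3=\nu m-\log|\Lambda|.$$
Each of $\Delta_2$ and $\Delta_3$ is either zero or at least $1$. The quantity $d-1-\log d$ vanishes for $d\le2$, and is at least $\max\{\log(4/3),d/8\}$ for $d\ge3$. Since $\nu\log(4/3)<1$, this proves (a).

We now mark three kinds of $G$-orbits. First, mark those of size at least three. Together they contain at most $8\Delta$ points.

Second, associate with each square in $D$ its \emph{boundary} $[x]+[y]+[x']+[y']\in\F_2^m$, where $[x]$ is the basis vector indexed by the $G$-orbit of $x$. By \eqref{e:cocycle} every member of $\Lambda$ annihilates all boundaries, so they span a space of dimension at most $\Delta_3/\nu\le\Delta$. Mark every orbit in the support of a boundary. The span has a basis consisting of boundaries, so this marks at most $4\Delta$ orbits.

Third, consider the characters of $\hat G$ which are trivial on $G$. They form a group of order $2^{\Delta_2}$. The support of a character is the set of orbits $O_i$ such that it is non-trivial on the factor $G^{O_i}$. Take those characters in this group whose support has size at most four, and mark the orbits in their supports. The subgroup they generate is generated by at most $\Delta_2$ of them, so this marks at most $4\Delta$ orbits.

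The union $E$ of the marked orbits has at most $24\Delta$ points. We claim that \emph{every unmarked orbit is a singleton.} Suppose instead that $O=\{y,\bar y\}$ is unmarked, and let $\tau$ be its transposition. Consider the projection of $G$ to the product of at most four factors of $\hat G$, one of which is $G^O$. Every character of this product that is trivial on the projection is trivial on $\tau$, because $O$ is unmarked. So the projection contains $\tau$. In particular, for any $x,z\in D$ some element of $G$ agrees with $\tau$ on $x$, $z$ and $\pi_xz$. That element is an automorphism, whence $\pi_{\tau x}\tau z=\tau\pi_xz$. Thus $\tau$ is an automorphism of the solution on $D$.

It follows that the rows of every $u\in D\setminus O$ commute with $\tau$ on $D$, and so preserve $O$. Every square in $D$ has an even number of entries in $O$. Applying this to the squares starting with $(u,y)$ and $(y,u)$ for $u\in D\setminus O$, we see that the rows of $y$ preserve $O$, and the same goes for $\bar y$. As $O$ is a $G$-orbit, it is therefore an orbit of the whole solution. On $D$ we have $\pi_{\bar y}=\tau\pi_y\tau=\pi_y$. On each $P_j$ we have $\pi_{\bar y}=\pi_y$ because $f_j|_D$ is $G$-invariant. So $O$ is a twin pair, contrary to $O\subseteq D$. The claim is proved.

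Let $y\in D\setminus E$. By the claim, $y$ occurs an even number of times in every square in $D$. So for $x\in D\setminus\{y\}$ we have $\alpha_xy=y$ or $\beta_yx=y$. Hence $\alpha_xy\ne y$ for at most two points $x\in D$, and the same holds for $\beta$. The solution on $D$ is thus determined by a list of at most $2k|E|+4k$ values $\pi_xy\ne y$, with their positions. Also $|G|\le\prod_id_i\le2^{|E|}$, so $G$ is generated by at most $|E|$ permutations of $D$. As $|E|\le24s$, we obtain (b).

Finally, let $\Delta=0$. Then $E=\emptyset$, the group $G$ is trivial, and $\Lambda=A^D$. If $(1,0)\in A$, we may take $\psi=0$ and $\phi$ arbitrary in \eqref{e:cocycle}. This gives $x'=x$ and $y'=y$ for every square in $D$, so every point of $D$ is a singleton orbit.

Otherwise $\cP$ is $\mc I$ or $\mc I_0$, and $\alpha=\beta$. All boundaries vanish, so for distinct $x,y\in D$ the pair $(\alpha_xy,\alpha_yx)$ is either $(y,x)$ or $(x,y)$. In the second case call $x$ and $y$ partners. A point $x$ has at most one partner, as $\alpha_x$ is injective. Moreover $\alpha_x|_D$ is the transposition of $x$ and its partner if there is one, and the identity if not. So $D$ is a union of flips and singleton orbits. A square-free solution has no flips, and (c) follows.
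\end{proof}

\section{Entropy and proofs of the theorems}\label{s:entropy}

We begin with stability: the group attached to a class of nearly maximal entropy has almost all points in orbits of size two.

\begin{lem}\label{l:stable}
Let $\mc F\subseteq\cP^n$ be contained in one class of Lemma~\ref{l:cover}, with group $H$. If $|\mc F|\ge q^{n^2/4}2^{-2T}$, then all but $O(\sqrt T)$ points lie in $H$-orbits of size two.
\end{lem}

\begin{proof}
Let the $H$-orbits be $C_i$, with sizes $d_i$ and representatives $y_i$. Fix one member of $\mc F$. Any other member is determined by $\nu$ families $(\delta_y)_{y\in X}$, and by Lemma~\ref{l:cover}(i) each family is determined by the permutations $\delta_{y_i}$. By (i) and (ii), the restriction $\delta_{y_i}|_{C_j}$ lies in $H^{C_j}$ and centralizes the image of the stabilizer of $y_i$ in $H$. The index of this image in $H^{C_j}$ divides $d_i$. So there are at most $\ell(d_i,d_j)$ choices for the restriction.

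Let $n_1$ be the number of fixed points of $H$, and $n_3$ the number of points in orbits of size at least three. Summing over ordered pairs $(i,j)$ and using Lemma~\ref{l:central}, we get
\begin{align*}
\frac1\nu\log|\mc F|&\le\sum_{i,j}\log\ell(d_i,d_j)=\frac12\sum_{i,j}\Bigl(d_id_jF(d_i,d_j)-\frac{\theta(d_i)\theta(d_j)}2\Bigr)\\
&\le\frac{n^2}4-\frac{nn_3}{200}-\frac14\Bigl(\sum_i\theta(d_i)\Bigr)^2.
\end{align*}
Hence $n_3\le400T/n$ and $|\sum_i\theta(d_i)|\le\sqrt{8T}$. The second bound gives $n_1\le n_3+\sqrt{8T}$. Since $T/n\le\sqrt T$, the lemma follows.
\end{proof}

The orbits of $H$ need not be orbits of the solutions themselves. Lemmas~\ref{l:freeze} and~\ref{l:switch} close this gap. Put $k_0=n^{30/31}$.

\begin{lem}\label{l:defect}
At most $q^{n^2/4}2^{-T}$ members of $\cP^n$ have defect greater than $k_0$.
\end{lem}

\begin{proof}
Suppose not. Then one class of Lemma~\ref{l:cover} contains a set $\mc F$ of at least $q^{n^2/4}2^{-2T}$ such solutions. Let $H$ be its group, let $C_1,\dots,C_m$ be the $H$-orbits of size two, and let $\tau_i$ be the transposition of $C_i$. By Lemma~\ref{l:stable} we have $n-2m=O(\sqrt T)$.

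Only $O(n\sqrt T)$ pairs $(y,z)$ lie outside $\bigcup_{i\ne j}C_i\times C_j$. So there is a subset $\mc F'\subseteq\mc F$ whose members have the same values $\alpha_yz$ and $\beta_yz$ at all these pairs, and such that $|\mc F'|\ge q^{n^2/4}2^{-L}$ with $L=O(n\sqrt T\log n)$.

Fix $(\alpha^0,\beta^0)\in\mc F'$ and compare another member of $\mc F'$ with it. Each $\delta_y$ is a product of some of the $\tau_j$, and so commutes with $H$. By Lemma~\ref{l:cover}(i), it is the same for both points $y\in C_i$. The member is therefore encoded by an array $M=(M_{ij})_{i\ne j}$ with entries $M_{ij}=(M^\alpha_{ij},M^\beta_{ij})\in A$, through
\begin{equation}\label{e:code}
\pi_y=\pi^0_y\prod_{j\ne i}\tau_j^{M^\pi_{ij}}\quad(y\in C_i),\qquad\pi_y=\pi^0_y\quad\Bigl(y\notin\bigcup_iC_i\Bigr).
\end{equation}
There are fewer than $n^2/4$ positions $(i,j)$. So Lemma~\ref{l:freeze} applies to the set of these arrays, and gives $\mc M'$ and $Z$ with $|Z|=O(L)$.

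Let $M$ be \emph{any} array over $A$ that agrees with the members of $\mc M'$ on $Z$. We claim that \eqref{e:code} defines a solution. Checking one identity of \eqref{e:Y}, for one pair $(x,y)$ and at one point, takes six evaluations of rows: two to find $x'$ and $y'$, and two for each side. Each evaluation reads at most one entry of $M$. Some member of $\mc M'$ agrees with $M$ on all the entries read. That member encodes a solution, and the six evaluations give the same results for it. This proves the claim.

Now take a solution in $\mc F'$ encoded by a member of $\mc M'$, and a position $(i,j)\notin Z$. Another member of $\mc M'$ differs from it at $(i,j)$. So by Lemma~\ref{l:cover}(iii), the rows of the points of $C_i$ preserve $C_j$. Adding to $M_{ij}$ an element of $A$ with first coordinate $1$ is a switch, and by the claim it produces a solution. Thus every position outside $Z$ is free.

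Let $V$ consist of the indices $i$ such that $Z$ has fewer than $m/10$ positions in row $i$ and fewer than $m/10$ in column $i$. Then $m-|V|\le20|Z|/m=O(\sqrt T\log n)$. For each $i\in V$, at least $|V|-1-m/10=(0.45-o(1))n$ indices $j\in V$ have $(i,j)$ free, and as many have $(j,i)$ free. Hence Lemma~\ref{l:switch} applies. As $H$ lies in the permutation group of the solution, each $C_i$ with $i\in V$ is a single orbit, and so is a twin pair. The defect is therefore $O(\sqrt T\log n)=O(n^{29/30}\log n)$, which is less than $k_0$. This contradicts the choice of $\mc F$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:count}]
Throughout, $b=(n-k)/2$. Put $B=q^{n^2/4-\sigma n/2}/\lfloor n/2\rfloor!$. We have $b(n-b)=(n^2-k^2)/4$ and $w_k\le k!$, so
$$a_k\le B\cdot2^{-k^2/4}(4n)^{k/2},$$
while $a_k=\Omega(B)$ for $k\le1$. Consequently
\begin{equation}\label{e:sums}
\sum_ka_k=B\cdot2^{O(\log^2n)},\qquad\sum_k2^{-b}a_k=2^{-n/2}B\cdot2^{O(\log^2n)}.
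\end{equation}
The terms with $k>k_0$ contribute a proportion $O(2^{-n^{3/2}})$ of each sum. By Lemma~\ref{l:defect}, there are $O(2^{-n^{3/2}}B)$ solutions of defect greater than $k_0$. We may therefore restrict attention to $k\le k_0$. In this range $b=n/2-o(n)$ and $k\log(k+1)=o(n)$, and the estimates below are uniform in $k$.

\smallskip
\emph{Standard solutions.}
Fix pairs $P_1,\dots,P_b$ and their complement $D$. Let $W$ be the set of matchings on $D$ if $\cP=\mc I$, and let $W$ contain only the empty matching otherwise. An element of $W\times\mc A_{b,k}$ defines $(\alpha,\beta)$ as follows. The rows of the matrix are indexed by the pairs $P_i$ and the points of $D$, and its $j$th column is the function $f_j$ that says which $\alpha_x$ and $\beta_x$ swap $P_j$. On $D$, the rows of a matched point are the transposition of its matching edge, and all other rows are the identity.

This is a member of $\cP$. Indeed, all rows commute and square to the identity. In a square, $x'$ and $y'$ have the same rows as $x$ and $y$ respectively, unless $x$ and $y$ lie in one matching edge. In that case $\alpha=\beta$, and either $(x,x')=(y,y')$ or $(x',y')=(y,x)$. In all cases \eqref{e:Y} holds.

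Every standard solution with twin pairs $P_1,\dots,P_b$ arises exactly once in this way. Conversely, the solution constructed is standard with exactly these twin pairs, unless the matrix has a zero column or two matched points have equal rows in it. These exceptions have proportion $O(nq^{-b})$, and they form an invariant set for $\Sym(b)\times\Sym(k)$. Among the other elements, the orbits of this group correspond to isomorphism classes.

Lemma~\ref{l:orbits} bounds the number of these orbits from above, and dividing by $b!\,k!$ bounds it from below. There are $n!/(2^bb!\,k!)$ ways to choose the unordered set of pairs. So the numbers of isomorphism classes and of labelled solutions that are standard of defect $k$ are, respectively,
\begin{equation}\label{e:std}
\bigl(1+O(n^2q^{-b})\bigr)a_k\qquad\text{and}\qquad\bigl(1+O(nq^{-b})\bigr)n!\,2^{-b}a_k.
\end{equation}

\smallskip
\emph{An upper bound for the other solutions.}
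Fix the twin pairs again. By \eqref{e:D2} and Lemma~\ref{l:kernel}, the number of choices of the kernel and the data (D2) of a non-standard solution is at most
$$q^{kb}\Bigl((k+1)^{O(k)}(3/4)^{\nu b}+\sum_{s\ge2}(k+1)^{O(sk)}2^{-(s-1)b}\Bigr)\le q^{kb}\eps_n,$$
where $\eps_n=(3/4)^{\nu n/2+o(n)}$. Here the kernels are grouped by $s=\lceil\Delta\rceil$, and we used $1/2<(3/4)^\nu$. There are $q^{b(b-\sigma)}$ choices of (D1). Hence there are at most $\eps_n\,n!\,2^{-b}a_k$ non-standard labelled solutions of defect $k$.

When counting isomorphism classes, we may fix the twin pairs and number them so that the matrix (D1) is a prescribed representative of its $\Sym(b)$-orbit. By Lemma~\ref{l:orbits} there are at most $2q^{b(b-\sigma)}/b!$ representatives. So there are at most $2\eps_n\,k!\,a_k$ non-standard classes of defect $k$, and $k!=2^{o(n)}$.

Summing over $k$ and using \eqref{e:std} gives the upper bound in Theorem~\ref{t:main}. Since $(3/4)^{1/2}<2^{-1/5}$, these estimates and \eqref{e:sums} also give Theorem~\ref{t:count}.

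\smallskip
\emph{A matching lower bound.}
Partition $[n]$ into $c=\lfloor(n-3)/2\rfloor$ pairs, one triple, and at most one singleton, so that there are $n-c-2$ parts. Let $\Gamma$ be the abelian group of order $3\cdot2^c$ generated by the transpositions of the pairs and a $3$-cycle on the triple. Any choice of rows from $\Gamma$ that is constant on each part satisfies \eqref{e:Y}. The number of such choices lying in $\cP$ is
$$(3\cdot2^c)^{\nu(n-c-2-\sigma)}=\Theta\bigl(q^{n^2/4-\sigma n/2}(3/4)^{\nu n/2}\bigr).$$
For all but a proportion $o(1)$ of them the orbits are exactly the parts, and then the solution is not standard. Among these solutions each isomorphism class occurs at most $6\,c!$ times, because isomorphisms preserve the partition and the transpositions of the pairs are automorphisms. For labelled solutions, the partition can be chosen in $n!/(6\cdot2^cc!)$ ways. Comparing with \eqref{e:sums} gives the lower bound in Theorem~\ref{t:main} in both senses.
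\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:level}]
By Theorem~\ref{t:main} and Lemma~\ref{l:defect}, it suffices to consider standard solutions of defect $k\le k_0$. These are counted by \eqref{e:std}. We have
$$\frac{a_{k+2}}{a_k}=\frac{b}{q^{k+1-\sigma}}\cdot\frac{w_{k+2}}{(k+1)(k+2)w_k},\qquad1\le\frac{w_{k+2}}{w_k}\le(k+1)(k+2).$$
For fixed $0<\eps<1$, the ratio is at least $n^{\eps/2}$ when $k\le(1-\eps)\log_qn$, and at most $n^{-\eps/2}$ when $k\ge(1+\eps)\log_qn$. For labelled solutions the ratio is merely doubled. So almost every member of $\cP$ has defect $(1+o(1))\log_qn$. If $\cP=\mc I$, repeating the count \eqref{e:std} with only the empty matching shows that a proportion $(1+o(1))/w_k$ of the standard solutions of defect $k$ have no flip. As $w_k\to\infty$, almost every involutive solution has a flip.

In a standard solution, \eqref{e:r} gives $\lambda_x=\alpha_x$ and $\rho_x=\beta_x$. Retraction identifies the two points of each twin pair, and does not identify a point of a flip with any other point. In the retract, the points of each flip act as the transposition of that flip, and all other points act trivially.

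If there is no flip, the second retract is thus a point. The level is then exactly two unless all points have the same rows, which happens for at most $(n!)^2$ solutions, a negligible number. If there is a flip, then there is also a twin pair, since the two points of the flip have different rows. The second retract then has at least two points, and all its points act trivially. So the level is exactly three.
\end{proof}

\end{document}
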